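\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}

\title{\sffamily\bfseries A short proof of Voloch's conjecture on the equation $ax + by = 1$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Let $K$ be a field, let $a, b \in K^\ast$, and let $G \subseteq K^\ast \times K^\ast$ be a subgroup whose rank $r = \dim_\mathbb{Q} G \otimes_\mathbb{Z} \mathbb{Q}$ is finite. We are interested in the number of solutions of
\begin{equation}
\label{eAB}
ax + by = 1 \text{ in } (x, y) \in G.
\end{equation}
For $K = \mathbb{C}$ and $a = b = 1$, this number is at most $2^{8r + 8}$ by a theorem of Beukers and Schlickewei \cite{BS}.

From now on $K$ has characteristic $p > 0$. Assuming that no positive power of $(a, b)$ lies in $G$, Voloch \cite{Voloch} obtained the bound $p^r(p^r + p - 2)/(p - 1)$, and he conjectured that the dependence on $p$ can be removed. Koymans and Pagano \cite{KP} proved the conjecture with the bound $31 \cdot 19^{r + 1}$, and they only needed to exclude powers of $(a, b)$ with exponent prime to $p$. Their proof adapts the method of \cite{BS}. It uses heights on a projective model of $K$, a family of hypergeometric polynomials, the non-vanishing modulo $p$ of an associated determinant, a covering of a sphere and gap principles. We give a proof that needs none of these, and that yields a smaller bound under the same hypothesis.

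\begin{theorem}
\label{tAB}
Let $K$ be a field of characteristic $p > 0$, let $G \subseteq K^\ast \times K^\ast$ be a subgroup of finite rank $r$, and let $a, b \in K^\ast$. Suppose that $(a, b)^n \notin G$ for all $n \geq 1$ prime to $p$. Then (\ref{eAB}) has at most $3^{r + 1}$ solutions.
\end{theorem}

As in \cite{KP}, the work lies in the case $a = b = 1$, where solutions have to be counted up to Frobenius. Call two elements of $K^\ast \times K^\ast$ \emph{equivalent} if one is the $p^e$-th power of the other for some $e \geq 0$. This is an equivalence relation, because Frobenius is injective. Call $(x, y)$ \emph{non-constant} if $x$ is transcendental over $\F_p$.

\begin{theorem}
\label{tXY}
For $K$, $G$ and $r$ as in Theorem \ref{tAB}, the non-constant solutions of
\begin{equation}
\label{eXY}
x + y = 1 \text{ in } (x, y) \in G
\end{equation}
lie in at most $3^r$ equivalence classes. In particular, at most $3^r$ solutions of (\ref{eXY}) lie outside $G^p$.
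\end{theorem}

For finitely generated $G$, the last assertion is \cite[Theorem 2]{KP} with $3^r$ in place of $31 \cdot 19^r$.

The idea is that logarithmic differentiation sends the solutions to points of an $\F_p$-vector space of dimension at most $r$. These points satisfy a system of cubic equations. We check that they are simple zeros of the system, and B\'ezout's inequality then gives $3^r$.

The plan of differentiating and applying B\'ezout to the exponents comes from characteristic zero. Extending an approach of Bombieri, Mueller and Zannier \cite{BMZ}, Zannier \cite{Zannier} and then Evertse and Zannier \cite{EZ} used it to obtain the same bound $3^r$ for function fields of characteristic zero, and our cubic is their Wronskian. To see that the relevant zeros are isolated, \cite{EZ} first proves a finiteness theorem for powers $f^u$ with exponents $u$ in the field of constants. Such powers do not exist in characteristic $p$. What is new here is Lemma \ref{lSimple}, which replaces that step by a direct computation of the tangent space modulo $p$. The extraction of $p$-th roots in Section \ref{sXY} and the passage from Theorem \ref{tXY} to Theorem \ref{tAB} are adapted from \cite{KP}.

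Section \ref{sPre} contains two standard facts, with proofs. Theorem \ref{tXY} is proved in Section \ref{sXY} and Theorem \ref{tAB} in Section \ref{sAB}. Only basic algebra is assumed.

\section{Derivations and simple zeros}
\label{sPre}
We first construct a suitable derivation. Part 2) below is usually seen as a property of the Cartier operator \cite{Cartier}, which fixes logarithmic differentials and kills exact ones.

\begin{lemma}
\label{lDer}
Let $x_1, \ldots, x_N \in K \setminus K^p$ with $N \geq 1$. There is a derivation $f \mapsto f'$ of $K$ such that: \\
1) $x_i' \neq 0$ for all $i$. \\
2) If $f \in K^\ast$ and $h \in K$ satisfy $f'/f = h'$, then $f' = h' = 0$.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a field $C$ that is maximal among the subfields of $K$ containing $K^p$ and none of the $x_i$. Since $K$ is imperfect, $K^p$ is infinite, and hence so is $C$. For $z \in K \setminus C$ the field $C(z)$ has degree $p$ over $C$. By maximality it contains some $x_i$, so it is one of $C(x_1), \ldots, C(x_N)$.

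Put $t = x_1$, and suppose that some $z \in K$ lies outside $C(t)$. Then the fields $C(z + ct)$ coincide for two different values of $c \in C$. This gives an extension of $C$ of degree $p$ containing both $t$ and $z$, which is impossible. Hence $K = C(t) \cong C[T]/(T^p - t^p)$, and $d/dT$ induces a derivation of $K$ with kernel $C$. It satisfies 1).

For 2), suppose that $f' \neq 0$. Then $f \notin C$, so $1, f, \ldots, f^{p - 1}$ is a basis of $K$ over $C$. Write $h = \sum_{j = 0}^{p - 1} c_j f^j$ with $c_j \in C$. Multiplying $f'/f = h'$ by $f/f'$ gives $1 = \sum_{j = 1}^{p - 1} j c_j f^j$, which contradicts the independence of the basis.
\end{proof}

The second fact is B\'ezout's inequality for simple zeros. For earlier elementary treatments see Wooley \cite{Wooley} and Bafna, Sudan, Velusamy and Xiang \cite{BSVX}. We prove it by the usual kind of dimension count.

\begin{lemma}
\label{lBezout}
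Let $k$ be a field, let $d, s \geq 1$, and let $\mathcal{F} \subseteq k[T_1, \ldots, T_s]$ be a set of polynomials of degree at most $d$. Let $P_1, \ldots, P_N \in k^s$ be distinct common zeros of $\mathcal{F}$. Suppose that for each $i$ the gradients $\nabla f(P_i)$ with $f \in \mathcal{F}$ span $k^s$. Then $N \leq d^s$.
\end{lemma}

\begin{proof}
For each $i$ choose $f_{i1}, \ldots, f_{is} \in \mathcal{F}$ whose linear parts $L_{i1}, \ldots, L_{is}$ at $P_i$ are independent. Also choose a product $g_i$ of $N - 1$ polynomials of degree one with $g_i(P_i) = 1$ and $g_i(P_j) = 0$ for $j \neq i$. For $m \in \mathbb{Z}_{\geq 0}^s$ put $|m| = m_1 + \dots + m_s$ and
\[
Q_{i, m} = g_i f_{i1}^{m_1} \cdots f_{is}^{m_s}.
\]
The expansion of $Q_{i, m}$ at $P_i$ begins in degree $|m|$ with $L_{i1}^{m_1} \cdots L_{is}^{m_s}$. At each $P_j$ with $j \neq i$, it vanishes to order greater than $|m|$.

It follows that the $Q_{i, m}$ are linearly independent. Indeed, given a non-trivial relation, pick a $Q_{i, m}$ occurring in it with $|m|$ minimal, and take the part of degree $|m|$ of the expansion at $P_i$. The result is a non-trivial relation between distinct monomials in the independent forms $L_{i1}, \ldots, L_{is}$, which is absurd.

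The $Q_{i, m}$ with $|m| \leq n$ have degree at most $dn + N$, so
\[
N \binom{n + s}{s} \leq \binom{dn + N + s}{s}.
\]
Divide by $\binom{n + s}{s}$ and let $n \to \infty$.
\end{proof}

\section{Proof of Theorem \ref{tXY}}
\label{sXY}
Let $(x_1, y_1), \ldots, (x_N, y_N)$ be pairwise inequivalent non-constant solutions of (\ref{eXY}), with $N \geq 1$. We must show that $N \leq 3^r$. We may replace $K$ by $\F_p(x_1, \ldots, x_N)$, and $G$ by the group generated by these solutions, which has rank at most $r$.

For each $i$ there is a largest $e$ with $x_i \in K^{p^e}$. Indeed, $K$ is finite over the rational function field $E$ generated by a transcendence basis containing $x_i$, while a $p^e$-th root of $x_i$ has degree $p^e$ over $E$. Since $y_i = 1 - x_i$ also lies in $K^{p^e}$, we can replace $(x_i, y_i)$ by its $p^e$-th root. The new pairs satisfy $x + y = 1$, they are distinct because the old ones were inequivalent, and they generate a group containing $G$ with finite index. So we may assume that $G$ has rank at most $r$ and is generated by $N$ distinct solutions $(x_i, y_i)$ with $x_i \notin K^p$.

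Fix a derivation as in Lemma \ref{lDer}, and consider the homomorphism
\[
\ell : G \to K \times K, \qquad \ell(f, g) = (f'/f, \, g'/g)
\]
to the additive group $K \times K$. It kills $G^p$. As $G$ is finitely generated and has no element of order $p$, we have $|G/G^p| \leq p^r$. Thus $\ell(G)$ is an $\F_p$-vector space of dimension $s \leq r$, and $s \geq 1$ since $x_1' \neq 0$. Choose a basis $(\alpha_1, \beta_1), \ldots, (\alpha_s, \beta_s)$ and put
\[
A = \alpha_1 T_1 + \dots + \alpha_s T_s, \qquad B = \beta_1 T_1 + \dots + \beta_s T_s.
\]
Then $w \mapsto (A(w), B(w))$ is an isomorphism from $\F_p^s$ to $\ell(G)$. Let $P_i \in \F_p^s$ be the point corresponding to $\ell(x_i, y_i)$.

Extend the derivation to $K(T_1, \ldots, T_s)$ by $T_j' = 0$. For $w \in \F_p^s$ it commutes with evaluation at $w$, where this is defined, and with the directional derivative $\partial_w = \sum_j w_j \, \partial/\partial T_j$. Our cubic is the polynomial
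\[
F = A'B - AB' + AB(A - B) \in K[T_1, \ldots, T_s].
\]
It has degree at most $3$ and satisfies
\begin{equation}
\label{eF}
\frac{F}{AB} = \frac{A'}{A} - \frac{B'}{B} + A - B.
\end{equation}

\begin{lemma}
\label{lSimple}
1) The points $P_1, \ldots, P_N$ are distinct zeros of $F$. \\
2) If $w \in \F_p^s$ and $(\partial_w F)(P_i) = 0$ for some $i$, then $w = 0$.
\end{lemma}

\begin{proof}
Write $(x, y) = (x_i, y_i)$, $\alpha = A(P_i)$ and $\beta = B(P_i)$. Since $y' = -x'$, we have $\alpha = x'/x$ and $\beta = -x'/y$. Both are non-zero, and
\begin{equation}
\label{eTwo}
\frac{\alpha}{\beta} = -\frac{y}{x}, \qquad \frac{1}{\alpha} - \frac{1}{\beta} = \frac{1}{x'}.
\end{equation}

1) As $-y/x = 1 - 1/x$, the first identity shows that $P_i$ determines $x$. So the $P_i$ are distinct. The logarithmic derivative of the same identity is $\alpha'/\alpha - \beta'/\beta = \beta - \alpha$, which by (\ref{eF}) says that $F(P_i) = 0$.

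2) Put $\gamma = \partial_w A = A(w)$ and $\delta = \partial_w B = B(w)$. Then $(\gamma, \delta) = (f'/f, g'/g)$ for some $(f, g) \in G$. Because the two derivations commute, we have
\[
\partial_w \left(\frac{A'}{A}\right) = \frac{\gamma' A - A' \gamma}{A^2} = \left(\frac{\gamma}{A}\right)',
\]
and similarly $\partial_w(B'/B) = (\delta/B)'$. Now apply $\partial_w$ to (\ref{eF}) and evaluate at $P_i$. The left hand side gives zero, since both $F$ and $\partial_w F$ vanish at $P_i$. Hence
\[
\delta - \gamma = h', \qquad \text{where } h = \frac{\gamma}{\alpha} - \frac{\delta}{\beta}.
\]
But $\delta - \gamma$ is the logarithmic derivative of $g/f$, so part 2) of Lemma \ref{lDer} gives $\gamma = \delta$ and $h' = 0$. The second identity in (\ref{eTwo}) then yields $h = \gamma/x'$, and therefore
\[
f'/f = \gamma = hx' = (hx)'.
\]
Using part 2) of Lemma \ref{lDer} once more, we find $\gamma = 0$. So $A(w) = B(w) = 0$, that is, $w = 0$.
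\end{proof}

To finish, write $F = \sum_\nu \lambda_\nu F_\nu$, where the $\lambda_\nu \in K$ are linearly independent over $\F_p$ and the $F_\nu \in \F_p[T_1, \ldots, T_s]$ have degree at most $3$. By part 1) of Lemma \ref{lSimple}, the $P_i$ are distinct common zeros of the $F_\nu$. By part 2), no non-zero $w \in \F_p^s$ is orthogonal to all the gradients $\nabla F_\nu(P_i)$ at a given $P_i$, so these gradients span $\F_p^s$. Lemma \ref{lBezout} now gives
\[
N \leq 3^s \leq 3^r,
\]
which is the first assertion of Theorem \ref{tXY}.

For the second assertion we return to the original group $G$. If a solution $u = (x, y)$ has $x$ algebraic over $\F_p$, then both coordinates lie in a finite field $\F_q$, and $u = u^q \in G^p$. Moreover, of two distinct equivalent solutions one lies in $G^p$. So the solutions outside $G^p$ are non-constant and pairwise inequivalent, and there are at most $3^r$ of them. \qed

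\section{Proof of Theorem \ref{tAB}}
\label{sAB}
The group $H$ generated by $G$ and $(a, b)$ has rank at most $r + 1$. The map $(x, y) \mapsto (ax, by)$ identifies the solutions of (\ref{eAB}) with the set $U$ of solutions of $x + y = 1$ in the coset $(a, b)G \subseteq H$. By hypothesis,
\begin{equation}
\label{eHyp}
u^n \notin G \text{ for all } u \in U \text{ and all } n \geq 1 \text{ prime to } p.
\end{equation}

Every $u \in U$ is non-constant. Otherwise its coordinates lie in a finite field $\F_q$, and $u^{q - 1} = (1, 1) \in G$ contradicts (\ref{eHyp}). Furthermore, distinct elements of $U$ are inequivalent. Indeed, if $u, v \in U$ and $v = u^{p^e}$ with $e \geq 1$, then $u^{p^e - 1} = vu^{-1} \in G$, again contradicting (\ref{eHyp}). Theorem \ref{tXY}, applied to $H$, therefore gives $|U| \leq 3^{r + 1}$. \qed

\end{document}
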